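\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tld}[1]{\widetilde{#1}}
\newcommand{\bt}{b_2^{(2)}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\intr}{int}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{defin*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The Volume Width of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman suggested that the $k$-width of closed $d$-manifolds, measured by the Gromov--Thurston volume of the fibers of a generic map to $\R^k$, diverges whenever $d-k\geq 2$. We show that every generic Morse function on a closed hyperbolic 4-manifold $N$ has a level of volume at least $c\,h(N)\vol(N)$, where $h$ is the Cheeger constant and $c$ is universal. In congruence towers this gives the exact order of growth. We then show that the suggestion fails for all $d-k\geq4$: there the width is bounded in terms of $d$ alone. Finally, for 3-dimensional fibers and any $k$, we prove divergence once the number of cycles in the JSJ graph is added to the volume.
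\end{abstract}

\maketitle

\section{Introduction}

The width of a knot is a minimax. One slices $\R^3$ by parallel planes, records the most complicated slice of the knot, and then moves the knot to make that slice as simple as possible. Through the work of Gabai \cite{gabai} and Scharlemann--Thompson \cite{st} this became a basic tool in dimension three. Freedman \cite{freedman} gave the notion a general form, with a manifold $M^d$ in place of the knot, a map to $\R^k$ in place of height, and any numerical invariant of $(d-k)$-manifolds as the measure of complexity. This paper concerns one of the invariants on his list, Gromov--Thurston volume.

Unless stated otherwise manifolds are smooth and oriented, $M^d$ is closed and connected, and $d>k\geq1$. The \emph{Gromov--Thurston volume}, or simplicial volume, $\|F\|$ of a closed manifold is the $\ell^1$-seminorm of its real fundamental class \cite{gromov82}. For a 3-manifold it is the total volume of the hyperbolic pieces in the geometric decomposition, divided by the volume $v_3$ of the regular ideal tetrahedron \cite{soma,thurston}. Set
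\begin{equation}
k\text{-width}(M^d)=\inf_f\ \sup_y\ \|f^{-1}(y)\|,
\end{equation}
where $y$ runs over the regular values of $f$ and, as in \cite{freedman}, $f:M\to\R^k$ runs over the \emph{topologically stable} maps. These are the maps equivalent, under homeomorphisms of source and target, to all $C^\infty$-nearby maps. They are open and dense \cite{gibson}. Equivalent maps have the same regular fibers up to homeomorphism, because the regular values are open and dense and the fiber is locally constant over them. So in proving a lower bound we may take $f$ from any dense class. For $k=1$ we take the Morse functions with distinct critical values, and call them \emph{generic}.

Freedman observed that minimal surfaces force the 1-width of 3-manifolds to diverge, and suggested that $k$-width might diverge whenever $d-k\geq2$ \cite[\S1]{freedman}. Here is what was known. For a hyperbolic 3-manifold $N$, Lackenby \cite{lackenby} bounded the complexity of a sweepout below by a multiple of $h(N)\vol(N)$, where
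\[
h(N)=\inf\{\operatorname{area}(\de E)/\vol(E)\ :\ E\subset N,\ 0<\vol(E)\leq\tfrac12\vol(N)\}
\]
is the Cheeger constant. In higher dimensions one can force a fiber to have large homology or many cells; see Gromov \cite{gromov09}, Freedman \cite{groupw}, Gromov--Guth \cite{gg}, and most recently Avramidi--Delzant \cite{ad2}. These methods take care of $d-k=2$. They give no volume when $d-k\geq3$, since a graph manifold has volume zero and can be as complicated as one likes in those other senses.

Our first result is the four-dimensional counterpart of Lackenby's inequality.

\begin{thm}\label{four}
There is a universal $c>0$ with the following property. Let $N$ be a closed hyperbolic 4-manifold and $\phi:M^4\to N$ a map of nonzero degree. Then every generic Morse function on $M$ has a regular level in which the hyperbolic pieces $H$ with $\phi_*\pi_1(H)$ not free have total volume at least $c\,h(N)\vol(N)$. In particular
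\[
1\text{-}\mathrm{width}(M)\geq \frac{c}{v_3}\,h(N)\vol(N).
\]
\end{thm}

Thus no closed hyperbolic 4-manifold can be built, one handle at a time, through graph manifolds. The genericity cannot be dropped: the regular levels of a self-indexing function on a 4-manifold all have volume zero.

\begin{cor}\label{tower}
Let $N_i$ be congruence covers of a closed arithmetic hyperbolic 4-manifold, with injectivity radius tending to infinity.
\begin{enumerate}
\item[(a)] $1\text{-}\mathrm{width}(N_i)/\vol(N_i)$ stays between two positive constants.
\item[(b)] Given $V$, if $i$ is large then every generic Morse function on $N_i$ has a level containing a single hyperbolic piece of volume greater than $V$.
\item[(c)] Given $V$, there is a closed surface in $\R^4$, possibly disconnected or nonorientable, such that in every isotopic position with generic height function some cross-section is a link whose complement has Gromov--Thurston volume greater than $V$.
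\end{enumerate}
\end{cor}

Our second result says that the phenomenon stops at 3-dimensional fibers.

\begin{thm}\label{bounded}
If $d-k\geq4$, there is a constant $K$, depending only on $d$, such that $k\text{-}\mathrm{width}(M)\leq K$ for every $M^d$. If $d\geq5$ then $1\text{-}\mathrm{width}(M^d)=0$.
\end{thm}

So 1-width diverges in dimensions 3 and 4 and in no others.

There remains $d-k=3$ with $k\geq2$, where we fall short of a full answer. For a closed 3-manifold $Y$, let $\cyc(Y)$ be the sum of the first Betti numbers of the JSJ graphs of its prime summands.

\begin{thm}\label{three}
Given $k$ and $V$, let $M$ be a closed hyperbolic $(k+3)$-manifold of sufficiently large injectivity radius. Then every topologically stable map $M\to\R^k$ has a regular fiber $Y$ with $\|Y\|+\cyc(Y)>V$.
\end{thm}

The proofs are arranged as follows.
\begin{itemize}
\item Section 2 proves Theorem \ref{four} and Corollary \ref{tower}, using $L^2$ harmonic forms.
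\item Section 3 proves Theorem \ref{bounded}, by surgery on the fibers.
\item Section 4 proves Theorem \ref{three}, using group rings, and explains what is left open.
\end{itemize}

\section{1-width$(M^4)$}

The natural plan, which goes back to Gromov \cite{gromov09} (see also \cite{gg}), is to straighten each level in $N$ and fill it using the Cheeger inequality. At some handle the fillings must jump across most of $N$, and one wants a contradiction there. The difficulty is that the attaching circle of a 2-handle can have a complement of enormous volume although the levels on both sides are small. What we use instead is that one handle raises the second $\ell^2$-Betti number by at most one.

Write $N=\HH^4/\Gamma$. The letter $C$ stands for various universal constants. Recall that $\Gamma$ is torsion free and that the normalizer of a nontrivial cyclic subgroup is cyclic. We will also use the theorem of J{\o}rgensen and Thurston \cite{thurston,kr}:

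\smallskip\noindent\textbf{(JT)} \emph{After its cusps and some disjoint solid tori are removed, a hyperbolic 3-manifold of finite volume $v$ can be triangulated with at most $Cv$ simplices.}
\smallskip

A space \emph{over $N$} is a space $Z$ with a map to $N$. We write $\tld Z$ for the induced $\Gamma$-cover and $\bt(Z)$ for the second $\ell^2$-Betti number of that cover; see \cite{luck} for this and for the von Neumann dimension $\dim_\Gamma$. Lifting a singular simplex of $Z$ gives vertices $x_0,\dots,x_j\in\HH^4$, well defined up to $\Gamma$, and hence a straight simplex $[x_0\dots x_j]$. Call the simplex \emph{collinear} if these vertices lie on a geodesic. For an integral chain $z$, let $|z|$ be the sum of the absolute values of the coefficients of its non-collinear simplices.

An integral 4-chain $w$ has an integer-valued \emph{multiplicity function} $u$ on $N$, such that $\int_N u\,\omega$ is the integral of the 4-form $\omega$ over the straightening of $w$. Straight 3-simplices have volume at most $v_3$, so by Stokes' theorem the total variation of $u$ satisfies
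\begin{equation}\label{var}
\operatorname{Var}(u)\leq v_3|\de w|.
\end{equation}

For a closed 3-manifold $Y$ over $N$, let $V(Y)$ be the total volume of the hyperbolic pieces whose fundamental groups have non-free image in $\Gamma$.

\begin{lemma}\label{collapse}
The map $Y\to N$ factors up to homotopy as $Y\xrightarrow{q}Q\to N$, where $Q$ is a finite complex with $\bt(Q)\leq CV(Y)$, and $q_*[Y]$ is represented by an integral cycle $z$ with $|z|\leq CV(Y)$.
\end{lemma}

\begin{lemma}\label{key}
Let $A\cup A'$ be a space over $N$, where $A$ and $A'$ have the homotopy types of finite complexes. Let $w_A$ and $w_{A'}$ be integral 4-chains in $A$ and $A'$ with
\[
\de w_A=y-z,\qquad \de w_{A'}=z'-y,
\]
where $y$ is a cycle in $A\cap A'$. Let $u$ be the multiplicity function of $w=w_A+w_{A'}$. Then for every integer $n\neq0$,
\[
\chi(N)\leq\bt(A)+\bt(A')+C\big(|z|+|z'|+\|u-n\|_{L^1(N)}\big).
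\]
\end{lemma}

Before proving the lemmas we deduce the theorem.

\begin{proof}[Proof of Theorem \ref{four}]
Choose regular levels $\emptyset=Y_0,Y_1,\dots,Y_s=\emptyset$ so that the region $W_i$ between $Y_{i-1}$ and $Y_i$ contains one critical point. Put $V=\max V(Y_i)$. Lemma \ref{collapse} gives maps $q_i:Y_i\to Q_i$ and cycles $z_i$. Attach the mapping cylinder $Z_i$ of $q_i$ to $M$ along $Y_i$, and extend $\phi$ over it by the homotopy in that lemma.

Choose fundamental cycles $y_i$ of $Y_i$, fundamental chains $e_i$ of $W_i$ with $\de e_i=y_i-y_{i-1}$, and integral chains $c_i$ in $Z_i$ with $\de c_i=z_i-y_i$. Put
\[
w_i=(e_i-c_{i-1})+c_i .
\]
Let $U_i$ be the multiplicity function of $w_1+\dots+w_i$, a chain with boundary $z_i$. Let $n_i$ be an integer which is a median of $U_i$. The coarea formula and (\ref{var}) give
\[
\|U_i-n_i\|_{L^1}\leq \operatorname{Var}(U_i)/h(N)\leq CV/h(N).
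\]
Now $U_0=0$ and $U_s=\deg\phi\neq0$, so $n=n_i-n_{i-1}$ is nonzero for some $i$.

Apply Lemma \ref{key} to this $w_i$ and $n$, with $A=Z_{i-1}\cup W_i$ and $A'=Z_i$. Up to homotopy $A'$ is $Q_i$, and $A$ is $Q_{i-1}$ with one cell attached, so $\bt(A)\leq CV+1$. Therefore
\[
\chi(N)\leq 1+CV\big(1+1/h(N)\big).
\]
The integer $\chi(N)=\frac{3}{4\pi^2}\vol(N)$ is positive, and it is even because $N$ has signature zero. Hence $\chi(N)-1\geq\chi(N)/2$. Also $h(N)\leq C$, since by the Margulis lemma $N$ contains an embedded ball of universal radius. It follows that $V\geq c\,h(N)\vol(N)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{collapse}]
The map pinching a connected sum to a wedge is an isomorphism on $\pi_1$, and it takes the fundamental class to the sum of the fundamental classes. So we construct $Q$ for prime $Y$, and in general take wedges and disjoint unions.

By geometrization, $Y$ can be cut along tori into hyperbolic pieces, solid tori, and copies of $(\text{pair of pants})\times S^1$. Cut the hyperbolic pieces with non-free image further, as in (JT), into solid tori and a manifold $H$ triangulated with at most $CV(Y)$ simplices in all. Thicken each cutting torus $T$ to $T\times I$. The image of $\pi_1(T)$ in $\Gamma$ is cyclic. Let $T\to C_T$ be a map to a circle or a point which realizes the surjection onto this image.

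Let $S$ be a piece not belonging to $H$. We claim that $\pi_1(S)\to\Gamma$ factors through a free quotient $F_S$, in such a way that $\pi_1(T)\to F_S$ factors through $\pi_1(C_T)$ for each torus $T\subset\de S$. If the image of $\pi_1(S)$ is free, take $F_S$ to be the image. Otherwise $S=(\text{pants})\times S^1$ and its image is not cyclic. Then the central circle dies in $\Gamma$ and no boundary circle of the pants dies, so $F_S=\pi_1(\text{pants})$ works.

Let $G_S$ be a finite graph with group $F_S$. Since it is aspherical, we may choose $S\to G_S$ to factor through $C_T$ on each boundary torus. Take all these maps to be cellular, with one vertex in each $C_T$. Form $Q$ from $Y$ by replacing each $S$ with $G_S$ and each $T\times I$ with $C_T\times I$, gluing in $H$ by the maps $T\to C_T$. Let $q:Y\to Q$ be the resulting map. By van Kampen's theorem, $\pi_1(Q)$ is the quotient of $\pi_1(Y)$ by the kernels of the maps $\pi_1(S)\to F_S$ and $\pi_1(T)\to\pi_1(C_T)$. These kernels die in $\Gamma$ and $N$ is aspherical, so $Y\to N$ factors through $q$ up to homotopy. After a homotopy, each copy of $C_T$ along which $H$ is glued maps to a closed geodesic or a point.

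Let $Q^0\subset Q$ be the union of the graphs and cylinders. It is a 2-complex with one 2-cell for each $C_T$ which is a circle. The edge $\mathrm{pt}\times I$ occurs in the boundary of this 2-cell with coefficient $\pm(\gamma-1)$, where $\gamma\in\Gamma$ has infinite order, and it occurs in no other 2-cell. Multiplication by $\gamma-1$ is injective on $\ell^2\Gamma$, so $\bt(Q^0)=0$. Since $Q$ is obtained from $Q^0$ by attaching at most $CV(Y)$ cells, $\bt(Q)\leq CV(Y)$.

The tetrahedra of $H$ form a chain in $Q$ whose boundary is a 2-cycle in a disjoint union of circles and points. Cap it off there to get a cycle $z$. The added simplices are collinear, so $|z|\leq CV(Y)$. Finally $H_3(Q)$ injects into $H_3(Q,Q^0)=H_3(H,\de H)$, where $z$ and $q_*[Y]$ have the same image.
\end{proof}

The next proof compares the cup product with the wedge product by a bounded cochain, in the manner of Marasco \cite{marasco} and Frigerio--Milizia \cite{fm}. It ends with a Lusternik--Schnirelmann argument, as does the main lemma of \cite{freedman}. An earlier use of $L^2$-Betti numbers for isoperimetry in $\HH^4$ is due to Bowen \cite{bowen}.

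\begin{proof}[Proof of Lemma \ref{key}]
Let $\cH$ be the Hilbert space of $L^2$ harmonic 2-forms on $\HH^4$. These forms are closed, and the Hodge star preserves $\cH$. If $\cK\subset\cH$ is a closed $\Gamma$-invariant subspace with orthonormal basis $(\alpha_j)$, then $\kappa_\cK(x)=\sum_j|\alpha_j(x)|^2$ is a function on $N$ with integral $\dim_\Gamma\cK$. It is bounded by $\kappa=\kappa_\cH$, which is a universal constant by homogeneity. By the theorems of Atiyah and Dodziuk, $\dim_\Gamma\cH=\chi(N)$ \cite[Chapter 1]{luck}.

\smallskip\noindent\emph{Step 1: cup and wedge.} Let $\alpha$ and $\beta$ be closed 2-forms on $\HH^4$. Let $\lambda_x$ be the primitive of $\alpha$ given by geodesic coning from $x$, and put $\tau_{xy}(p)=\int_{[xyp]}\alpha$. Since $\lambda_x$ vanishes along geodesics through $x$, Stokes' theorem gives $\tau_{xy}(p)=\int_{[yp]}(\lambda_x-\lambda_y)$. Hence
\[
d\tau_{xy}=\lambda_x-\lambda_y,\qquad \tau_{yz}-\tau_{xz}+\tau_{xy}=\int_{[xyz]}\alpha .
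\]
Writing $i$ for $x_i$, define two 3-cochains by
\[
E'(x_0,\dots,x_3)=\int_{[0123]}\lambda_0\wedge\beta,\qquad E''(x_0,\dots,x_3)=\int_{[123]}\tau_{01}\,\beta .
\]
Their coboundaries on $(x_0,\dots,x_4)$ are
\[
\delta E'=\int_{[01234]}\alpha\wedge\beta-\int_{\de[1234]}\tau_{01}\beta,\qquad
\delta E''=\int_{[012]}\alpha\int_{[234]}\beta-\int_{\de[1234]}\tau_{01}\beta .
\]
So if $I$ denotes integration over straight simplices, $E(\alpha,\beta)=E'-E''$ satisfies
\begin{equation}\label{cupwedge}
\delta E(\alpha,\beta)=I(\alpha\wedge\beta)-I\alpha\cup I\beta .
\end{equation}

Given $\cK$, put $\eta=\sum_jE(\alpha_j,*\alpha_j)$. Regard $(\alpha_j)_j$ as an $\ell^2$-valued form, of pointwise norm at most $\sqrt\kappa$. Straight triangles have area at most $\pi$, so the corresponding $\ell^2$-valued function $\tau_{xy}$ has norm at most $\pi\sqrt\kappa$. On a unit vector at distance $r$ from $x$, the $\ell^2$-valued form $\lambda_x$ has norm at most
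\[
\sqrt\kappa\int_0^r\frac{\sinh t}{\sinh r}\,dt\leq\sqrt\kappa .
\]
By Cauchy--Schwarz the series for $\eta$ converges absolutely and $|\eta|\leq C$. The sum does not depend on the basis, so it is $\Gamma$-invariant. It vanishes on collinear simplices.

The rules $\alpha\mapsto I\alpha$ and $\alpha\mapsto I(*\alpha)$ define 2-cocycles $\mathfrak a$ and $\mathfrak b$, on any space over $N$, with coefficients in the local system $\cK^*$. We form cup products using the inner product of $\cK^*$. Summing (\ref{cupwedge}) over $j$ and evaluating on $w$ gives
\begin{equation}\label{trace}
\Big|\int_Nu\,\kappa_\cK-(\mathfrak a\cup\mathfrak b)(w)\Big|=|\eta(z'-z)|\leq C(|z|+|z'|).
\end{equation}

\smallskip\noindent\emph{Step 2: choice of $\cK$.} Fix $\eps>0$. We find $\cK$, of codimension at most
\begin{equation}\label{codim}
\bt(A)+\bt(A')+8(|z|+|z'|)+2\eps
\end{equation}
in $\cH$, such that $\mathfrak a$ is a coboundary on $A$, $\mathfrak b$ is a coboundary on $A'$, and both vanish on the 2-faces of all simplices of $z$ and $z'$.

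The first condition is homotopy invariant, so we may take $A$ to be a finite simplicial complex. By local elliptic estimates, $I$ is a bounded equivariant operator from $\cH$ to the simplicial $\ell^2$ 2-cocycles of $\tld A$. By the spectral theorem, the image of $\delta$ on $\ell^2$ 1-cochains contains a closed invariant subspace $L$, of codimension at most $\eps$ in the closure of the image, on which $\delta$ has a bounded equivariant right inverse. The subspace $I^{-1}(L)$ has codimension at most $\bt(A)+\eps$. For any $\cK\subset I^{-1}(L)$, composing $I$ with the right inverse gives a primitive of $\mathfrak a$ with coefficients in $\cK^*$. The second condition is treated in the same way.

For the third condition, the forms with zero integral over all translates of a given triangle are the kernel of a bounded equivariant map $\cH\to\ell^2\Gamma$. This kernel has codimension at most 1. Collinear triangles impose no condition. Let $\cK$ be the intersection of all these subspaces.

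\smallskip\noindent\emph{Step 3: the cup product vanishes.} Write $\mathfrak a=\delta s$ on $A$ and $\mathfrak b=\delta s'$ on $A'$. Then
\begin{align*}
(\mathfrak a\cup\mathfrak b)(w)&=(s\cup\mathfrak b)(y-z)+(\mathfrak a\cup s')(z'-y)\\
&=(s\cup\mathfrak b-\mathfrak a\cup s')(y)=-\delta(s\cup s')(y)=0 .
\end{align*}
Since $|n|\geq1$, line (\ref{trace}) now gives
\[
\dim_\Gamma\cK\leq\Big|\int_N n\,\kappa_\cK\Big|\leq \kappa\|u-n\|_{L^1}+C(|z|+|z'|).
\]
Add (\ref{codim}) and let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tower}]
(a) Congruence covers have a uniform spectral gap \cite{bs}, so $h(N_i)$ is bounded away from zero \cite{buser}. This gives the lower bound. For the upper bound, fix a handle decomposition of the base and attach the lifts of each handle one at a time. Only 2-handles change the volume of the level. While the lifts of a 2-handle are being attached, the level is a Dehn filling of a cover of one fixed knot complement, and the degree of that cover is proportional to $\vol(N_i)$. Dehn filling does not increase volume \cite{thurston}.

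(b) By (JT), the group of a hyperbolic piece of volume at most $V$ has at most $CV$ generators. Once the injectivity radius is large, all subgroups of $\pi_1(N_i)$ with that many generators are free \cite{kw}. But Theorem \ref{four} provides a piece with non-free image.

(c) By Iori--Piergallini \cite{ip}, $N_i$ is a simple 5-fold cover of $S^4$ branched over a nonsingular surface $\Sigma$, which we may take to be smooth. Put $\Sigma$ in any position with generic height function, and pull the height function of $S^4$ back to the cover. Near the ramification locus the cover is $(x,\zeta)\mapsto(x,\zeta^2)$, with $x\in\Sigma$ and $\zeta\in\mathbb C$. So each critical point on $\Sigma$ gives exactly one critical point upstairs. It is nondegenerate, since its Hessian is the sum of the Hessian on $\Sigma$ and a form $\operatorname{Re}(a\zeta^2)$ with $a\neq0$. The other critical points lie over the poles, and a small perturbation there makes the function generic. Each regular level is a Dehn filling of a 5-fold cover of the complement of a cross-section, or a union of spheres. Now apply Theorem \ref{four} with $i$ large.
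\end{proof}

\section{$k$-width$(M^d)$, $d-k\geq4$}

Put $m=d-k$. We use Gromov's mapping theorem \cite{gromov82}: a map of connected spaces which is an isomorphism on $\pi_1$ preserves the $\ell^1$-seminorm on homology.

\begin{lemma}\label{mono}
If a cobordism $W^{m+1}$ from $F$ to $F'$ is built on $F$ from handles of index at most $m-2$, then $\|F'\|\leq\|F\|$.
\end{lemma}

\begin{proof}
The dual handles have index at least 3, so $F'\subset W$ is an isomorphism on $\pi_0$ and $\pi_1$. Hence $\|F'\|$ is the seminorm of the class $[F']=[F]$ in $W$, which is at most $\|F\|$.
\end{proof}

This already proves Theorem \ref{bounded} for $k=1$. Take a generic Morse function on $M^d$, $d\geq5$, whose critical points occur in order of index. At a regular level, either all critical points below have index at most $2\leq m-2$, or all those above have index at least 3 and hence dual index at most $m-2$. In both cases Lemma \ref{mono} applies with $F=\emptyset$.

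For $k\geq2$ there is no such ordering, and the singularities are complicated. The next lemma, which holds for all $m\geq1$, contains what we need to know about them.

\begin{lemma}\label{local}
There is a finite list $\mathcal P$ of compact $m$-manifolds, depending only on $d$ and $k$, such that a residual set of maps $f:M\to\R^k$ have the following properties.
\begin{enumerate}
\item[(a)] The critical set is a finite union of submanifolds of dimension less than $k$, and it meets each fiber in at most $k$ points.
\item[(b)] For each $y$, the critical points in $f^{-1}(y)$ have disjoint closed ball neighborhoods, with boundaries transverse to the fiber, each meeting the fiber in a cone. Call their union $D$. If $(g,y')$ is close to $(f,y)$ and $y'$ is a regular value of $g$, then $g^{-1}(y')\cap D$ is homeomorphic to a member of $\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is multijet transversality. For (b) we use standard facts about contact equivalence of germs \cite[Chapter III]{gibson}, \cite{wall}, \cite[\S8]{agv}. By Tougeron's theorem and transversality, for a residual set of $f$ all germs of $f$ have contact codimension bounded in terms of $d$ and $k$. So there is an $r=r(d,k)$ with the following property. In suitable coordinates at each critical point, $f-y$ is an invertible matrix function times a polynomial map $p$ of degree at most $r$. Moreover the origin is an isolated critical point on $p^{-1}(0)$, and the polynomial maps of degree at most $r$ form a versal deformation of $p$.

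We treat one critical point at a time. Let $D$ be a round ball so small that, away from the origin, $p^{-1}(0)\cap D$ is regular and transverse to all concentric spheres \cite[\S2]{milnor}. Suppose $(g_\nu,y_\nu)\to(f,y)$. A rapidly converging subsequence of the maps $g_\nu-y_\nu$ lies on a smooth path $G_t$ with $G_0=f-y$; one interpolates using bump functions centered at $t=2^{-\nu}$. By versality there are a smaller round ball $D'$, a smooth family of embeddings $\varphi_t:D'\to D$ starting at the inclusion, and polynomial maps $p_t$ of degree at most $r$, such that $G_t\circ\varphi_t$ and $p_t$ have the same zeros for small $t$. In the shell between $\varphi_t(\de D')$ and $\de D$, the zero set of $G_t$ is a collar for small $t$, as it is for $t=0$.

It follows that for all $(g,y')$ near $(f,y)$, the set $g^{-1}(y')\cap D$ is homeomorphic to the zero set in a round ball of a polynomial map of degree at most $r$. Such sets have finitely many homeomorphism types \cite[\S9.3]{bcr}. Let $\mathcal P$ consist of the $m$-manifolds which are disjoint unions of at most $k$ of them.
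\end{proof}

For the rest of this section $m\geq4$ and $k\geq2$. Let $K$ be the largest volume of the double of a member of $\mathcal P$.

\begin{defin*}
A map $f:M\to\R^k$ is \emph{narrow over} an open set $U\subset\R^k$ if $\|g^{-1}(y)\|\leq K$ for all $g$ in some neighborhood of $f$ and all regular values $y\in U$ of $g$. It is \emph{narrow} if this holds for $U=\R^k$.
\end{defin*}

\begin{lemma}\label{fat}
For every $M$ there is a manifold $M'$ which has a narrow map, and from which $M$ is obtained by surgeries on circles and 2-spheres.
\end{lemma}

\begin{lemma}\label{thin}
Having a narrow map is preserved by surgery on a circle or a 2-sphere.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{bounded}]
By the two lemmas $M$ has a narrow map. Any nearby topologically stable map shows that $k\text{-width}(M)\leq K$. For a given $d$ there are only finitely many $k$.
\end{proof}

Lemma \ref{fat} is a fiberwise surgery, in the spirit of Galatius and Randal-Williams \cite{grw}. Lemma \ref{thin} uses a very thin handle, in the spirit of Gromov and Lawson \cite{gl}. Both rest on the following notion.

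\begin{defin*}
A \emph{tame cobordism} from $f:M\to\R^k$ to $f':M'\to\R^k$ consists of a compact cobordism $W$, an extension $\Phi:W\to\R^k$ of $f$ and $f'$, and a function $\rho:W\to[0,1]$ having $M$ and $M'$ as regular levels $0$ and $1$, such that:
\begin{enumerate}
\item[(i)] an open subset of $W$ has the form $O\times[0,1]$, with $O\subset M$, and on it $\rho(x,t)=t$ and $\Phi(x,t)=f(x)$;
\item[(ii)] outside this subset $\Phi$ is a submersion, and at each critical point of the restriction of $\rho$ to a fiber of $\Phi$, the Hessian of the restriction is positive definite on a subspace of dimension $m-1$.
\end{enumerate}
\end{defin*}

\begin{lemma}\label{tame}
In this situation, if $f$ is narrow over $U$ then so is $f'$.
\end{lemma}

\begin{proof}
Choose an open $O_1$, with compact closure in $O$, such that $O_1\times[0,1]$ contains the critical set of $\Phi$. A map $g'$ near $f'$ extends to a map $\Psi$ near $\Phi$ which is independent of $t$ on $O_1\times[0,1]$. Condition (ii) is open, so it holds for $\Psi$ on the compact complement of that set. Put $g=\Psi|_M$.

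If $y\in U$ is a regular value of both $g$ and $g'$, then $\Psi^{-1}(y)$ is an $(m+1)$-dimensional cobordism between their fibers. By (ii), a small Morse perturbation of $\rho$ on it has all indices at most $2\leq m-2$. Lemma \ref{mono} gives $\|g'^{-1}(y)\|\leq\|g^{-1}(y)\|\leq K$. By Sard's theorem, every regular fiber of $g'$ over $U$ is diffeomorphic to one over a common regular value.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fat}]
Take $f$ as in Lemma \ref{local}.

\smallskip\noindent\emph{Step 1: surgery near one fiber.} Fix $y\in f(M)$ and put $X=f^{-1}(y)\setminus\intr D$. Over a small ball $U$ about $y$, identify $f^{-1}(U)\setminus\intr D$ with $U\times X$, so that $f$ is the projection. If $U$ is small and $g$ is near $f$, each regular fiber of $g$ over $U$ has the form $X\cup P$, with $X$ moved by a small isotopy and $P\in\mathcal P$. If $X$ is empty, $f$ is already narrow over $U$ and no surgery is needed.

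Otherwise attach 1-handles and then 2-handles to $X\times I$, away from $\de X$, extending the inclusion $X\to M$ over them. The 1-handles are used to make the upper boundary connected and surjective on $\pi_1$. The 2-handles are used to kill the kernel, which is finitely normally generated. Since $m\geq4$, the resulting upper boundary $X'$ is connected and $\pi_1(X')\cong\pi_1(M)$, whatever the framings of the 2-handles. We claim that
\begin{equation}\label{small}
\|X'\cup P\|\leq K .
\end{equation}
Glue a second copy $P_1$ of $P$ to $M$ along $\de P$. By van Kampen's theorem, the map $X'\cup P\to M\cup P_1$ sending $P$ to $P_1$ is an isomorphism on $\pi_0$ and $\pi_1$. It takes the fundamental class to
\[
[X+P_1]=[X+P]+[P_1-P].
\]
The first term is zero, because all regular fibers of $g$ are homologous in $M$ and some are empty. The second term is the image of the fundamental class of the double of $P$. So the mapping theorem gives (\ref{small}).

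All the handles can be attached within an arbitrarily small regular neighborhood $E$ of a fixed finite graph $G\subset\intr X$. This graph consists of the feet of the 1-handles and the parts of the attaching circles which lie in $X$.

\smallskip\noindent\emph{Step 2: surgery over a ball.} Let $B\subset U$ be a closed ball and $B'$ the concentric open ball of half the radius. Let $T$ be $E\times I$ with the handles attached. Choose a corresponding Morse function $\tau:T\to[0,1]$ which is the projection near $\de E\times I$ and has its critical values in $(\frac12,\frac34)$. Choose a radial function $b:B\to[\frac12,1]$ which equals $\frac12$ near $\de B$, exceeds $\frac34$ on $\overline{B'}$, and has a nondegenerate maximum at the center and no other critical point where $b>\frac12$. On
\[
\{(y',x)\in B\times T:\tau(x)\leq b(y')\}
\]
put $\Phi=y'$ and $\rho=\tau(x)/b(y')$. Near $\de B$ and near $\de E\times I$ this set is a product with coordinate $\rho$. So it can replace $(B\times E)\times[0,1]$ in $M\times[0,1]$.

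The result is a tame cobordism, because the fiberwise critical points of $\rho$ are those of $\tau$, which have index at most 2. The function $\rho$ is itself Morse. Its handles are those of $T$, placed over the center of $B$ and thickened in the $k$ directions of $B$.

The map $f'$ at the upper end is narrow over $B'$. Indeed, outside $\intr D$ it is a bundle over a neighborhood of $\overline{B'}$ with fiber $X'$. Near $D$, any map close to $f'$ agrees with a map on $M$ close to $f$. So its regular fibers over $B'$ are manifolds $X'\cup P$ as in (\ref{small}).

\smallskip\noindent\emph{Step 3: making the surgeries disjoint.} Cover $f(M)$ by finitely many open sets, each relatively compact in one of the balls $U$. In this step $C$ denotes constants which may depend on these choices but not on $\eps$. For small $\eps$, take a maximal $\eps$-separated set in $f(M)$, and let $B_j$ be the closed balls of radius $2\eps$ about its points. The $B_j'$ cover $f(M)$. Each $B_j$ meets at most $C$ others and lies in one of the chosen open sets, whose data $X$ and $G$ we assign to it. We want isotopic copies $G_j\subset X$ of $G$ such that the sets $B_j\times G_j$ are disjoint in $M$.

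For each of the finitely many pairs $(X,G)$, compose the flows of vector fields supported in $\intr X$ and spanning $TX$ along $G$. This gives diffeomorphisms $\varphi_a$ of $X$, with $a$ in a small closed Euclidean ball, such that $a\mapsto\varphi_a(x)$ is a submersion for each $x\in G$. We choose the graphs $G_j=\varphi_a(G)$ one after another.

An earlier set $B_l\times G_l$ matters only if $B_l$ meets $B_j$. It is covered by $C/\eps$ sets of diameter at most $C\eps$, and hence so is the projection to $X$ of its intersection with $B_j\times X$. Likewise $G$ is covered by $C/\eps$ sets of diameter at most $\eps$. For one set of each kind, the parameters $a$ for which $\varphi_a$ makes them meet have measure at most $C\eps^m$. So the forbidden parameters have total measure at most $C\eps^{m-2}$, and for small $\eps$ a choice is always possible. Thicken the $G_j$ to neighborhoods $E_j$, keeping the sets $B_j\times E_j$ disjoint.

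Now perform Step 2 on all the $B_j\times E_j$, and call the result $f':M'\to\R^k$. The order does not matter. Doing the $j$th first and applying Lemma \ref{tame} to the others shows that $f'$ is narrow over $B_j'$. These balls cover $f(M)\supset f'(M')$, so $f'$ is narrow.

\smallskip\noindent\emph{Step 4: recovering $M$.} We obtained $M'$ from $M$ by attaching 1-handles and 2-handles. Step 1 assigned to the core of each 1-handle a path in $M$, and under this assignment the attaching circles of the 2-handles become null-homotopic loops. For each 1-handle take a circle which runs once over it and returns along the assigned path. By general position these circles are disjoint from each other and from the attaching circles, so they lie in $M'$.

Surgery on them cancels the 1-handles. What remains is the result of surgery on a collection of null-homotopic circles in $M$, and these bound disjoint discs. We are free to choose the framings in each copy of $T$, and $\pi_1SO(m-1)\to\pi_1SO(d-1)$ is onto. So we may assume that the framings are the standard ones along these discs. The manifold is then the connected sum of $M$ with copies of $S^2\times S^{d-2}$, and surgeries on 2-spheres return it to $M$.
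\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
Let $f:M\to\R^k$ be narrow and let $S^{j-1}\subset M$ be the framed sphere, with $j=2$ or $3$. Narrowness is open, so we may assume Lemma \ref{local}(a). The critical set then has codimension at least $m+1$. Since also $k\geq2$, after a small isotopy $S^{j-1}$ misses the critical set and $d(f|_{S^{j-1}})$ is nowhere zero.

Let $S^{j-1}\times\R^{d+1-j}$ be a framed tubular neighborhood missing the critical set. To $M\times[0,4)$ glue the set $\{(s,v)\in\R^j\times\R^{d+1-j}:|s|<2\}$, identifying $(s,v)$, for $1<|s|<2$, with the point $(s/|s|,v)$ at height $t=5-|s|^2$. Put $\Phi(x,t)=f(x)$ on $M\times[0,4)$, and extend $\Phi$ smoothly over $|s|\leq1$.

The non-surjective differentials have codimension $m+2>j$, and those vanishing in all the $s$-directions have codimension $jk>j$. So by jet transversality we may assume that, along the core $\{|s|\leq1,\ v=0\}$, the map $\Phi$ is a submersion and $\de\Phi/\de s\neq0$. There $\ker d\Phi$ has dimension $m+1$ and meets the tangent space of the core in dimension at most 2. By compactness there is a $\mu>0$ such that, at each point near the core, $\ker d\Phi$ contains an $(m-1)$-dimensional subspace whose unit vectors $(\dot s,\dot v)$ satisfy $|\dot v|\geq\mu$.

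Choose smooth nondecreasing functions $\zeta$ and $\theta$ with $\zeta(r)=r$ for $r\leq\frac52$, $\zeta(r)=3$ for $r\geq4$, $\theta(0)=0$, and $\theta(t)=1$ for $t\geq1$. Define
\[
\rho=t+\theta(t)\,\zeta(|v|^2/\eps^2)\ \text{ on }M\times[0,4),\qquad
\rho=5-|s|^2+\zeta(|v|^2/\eps^2)\ \text{ for }|s|<2,
\]
where $\zeta$ is read as $3$ outside the tubular neighborhood. The set $W=\{\rho\leq6\}$ is compact, and $\rho$ has a single critical point on it, of index $j$. Thus $W$ is the trace of the surgery. We check that $(W,\Phi,\rho/6)$ is tame for small $\eps$.

Over the complement of $\{|v|\leq2\eps\}$ in $M$ it is a product as in (i). On the rest of $W$ the map $\Phi$ is a submersion. There are no fiberwise critical points in $M\times[0,4)$, since there $\de_t\rho\geq1$ and $\de_t\Phi=0$.

On the part of $W$ where $|s|\leq1$ we have $|v|^2\leq2\eps^2$ and $\rho=5-|s|^2+|v|^2/\eps^2$. At a fiberwise critical point $d\rho=\xi\cdot d\Phi$, with Lagrange multiplier $|\xi|=O(1/\eps)$. The fiberwise Hessian is the restriction of $\nabla^2\rho-\xi\cdot\nabla^2\Phi$ to $\ker d\Phi$. On unit vectors of the subspace chosen above it is at least $2\mu^2/\eps^2-O(1/\eps)$, which is positive for small $\eps$. So the cobordism is tame, and Lemma \ref{tame} completes the proof.
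\end{proof}

\section{Thoughts on $k$-width$(M^{k+3})$}

Now let $M=\HH^d/\Gamma$ and $R=\Q\Gamma$. Avramidi and Delzant \cite{ad1} proved that, for any given $n$, every left ideal of $R$ with $n$ generators is free once the injectivity radius of $M$ is large enough. In \cite{ad2} they used this to bound the number of cells in a fiber from below. We need a variant which tolerates the unbounded number of cells in a graph manifold.

Assume that $R$ has this property for some large $n$. Splitting off one coordinate at a time shows that every $n$-generated submodule of a free module is free. Ranks are well defined, by the augmentation. Also $R$ has no zero divisors, since for $a\neq0$ we have $R\cong Ra\oplus\operatorname{ann}(a)$ with both summands free.

An element of a module is \emph{torsion} if a nonzero element of $R$ kills it. Let $\overline B$ be the largest torsion-free quotient of a module $B$; this is functorial in $B$. For a space $F$ over $M$, define the Alexander module
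\[
A(F)=C_1(\tld F;\Q)/\de C_2(\tld F;\Q).
\]
Up to free summands this is the sum of the modules $R\otimes_{\Q\pi}I_\pi$, where $\pi$ runs over the fundamental groups of the components and $I_\pi$ is the augmentation ideal. So, up to free summands, we may use either singular or cellular chains.

\begin{lemma}\label{nerve}
Let $f$ be a simplicial map from $M$ onto a complex of dimension at most $k$. If $\overline{A(F)}$ has flat dimension at most 1 for every fiber $F$, then $d\leq k+2$.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of the target, let $M_\sigma$ be the preimage of its open star. It deformation retracts to a fiber. Using singular chains, let $\mathcal D_\sigma$ be the two-term complex $\overline{A(M_\sigma)}\to C_0(\tld M_\sigma)$, which makes sense because $C_0$ is torsion free. There are natural maps $C_*(\tld M_\sigma)\to\mathcal D_\sigma\to\Q$.

Sum over $\sigma$, shifting degrees by $\dim\sigma$, to form the Mayer--Vietoris total complexes $\mathcal C\to\mathcal D\to\Q$. The composite is a quasi-isomorphism, since $\mathcal C$ computes the homology of $\HH^d$. Hence $H_d(\Gamma;\Q)\neq0$ is a retract of the hyperhomology group $H_d(\Gamma;\mathcal D)$. But $\mathcal D$ lies in degrees at most $k+1$ and its terms have flat dimension at most 1. So its hyperhomology vanishes above degree $k+2$.
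\end{proof}

\begin{defin*}
A module $B$ has \emph{excess at most $e$} if it has a filtration $0=B_0\subset\dots\subset B_s=B$ in which $B_i/B_{i-1}$ is finitely presented with $r_i$ relations, and $\sum(r_i-1)_+\leq e$. A finite complex $F$ over $M$ has \emph{excess at most $e$} if, using cellular chains, $\overline{A(F)}\oplus R^a\cong\overline B$ for some $a$ and some such $B$.
\end{defin*}

\begin{lemma}\label{excess}
Let $B$ have excess at most $e$, and let $\psi:R^t\to B$, where $t\geq1$ and $e+t<n$. Then $\coker\psi$ has excess at most $e+t$, and at most $e+t-1$ if $\psi$ is not injective. Moreover $\overline B$ has flat dimension at most 1.
\end{lemma}

\begin{lemma}\label{jsj}
A closed 3-manifold $Y$ over $M$ has excess at most $C(\|Y\|+\cyc(Y))$, with $C$ universal, provided that $n$ exceeds this number.
\end{lemma}

Imposing relations commutes with passing to torsion-free quotients, in the sense that the torsion-free quotient of $B/Rv$ depends only on $\overline B$ and the image of $v$ in it. So by Lemma \ref{excess}, attaching a 2-cell to a complex raises its excess by at most one, as long as we stay below $n$. Cells of other dimensions cost nothing.

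\begin{proof}[Proof of Theorem \ref{three}]
Suppose that all regular fibers of $f$ satisfy $\|Y\|+\cyc(Y)\leq V$. We may assume that $f$ is as in Lemma \ref{local} and is a Thom map \cite{gibson}, hence triangulable \cite{shiota,verona}. By Lemma \ref{local}(b), any fiber $F$ is homotopy equivalent over $M$ to a nearby regular fiber with cones attached on its intersections with at most $k$ balls. The number of cells in these cones is bounded in terms of $k$. By Lemma \ref{jsj}, for large $n$ the excess of $F$ is bounded in terms of $k$ and $V$. So for large $n$, Lemma \ref{excess} shows that $\overline{A(F)}$ has flat dimension at most 1. Since $d=k+3$, this contradicts Lemma \ref{nerve}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{excess}]
Each $r_i$ is at most $n$, so the relation modules are free, and we may take $r_i$ to be their ranks. In particular $B$ has projective dimension at most 1.

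We prove the first assertion by induction on $s$, allowing $t=0$. It is clear for $s=0$. Write $B/B_{s-1}=L/J$, with $L$ free and $J$ free of rank $r=r_s$, and lift $\psi$ to a map $R^t\to L$. Since $r+t\leq n$, the image $J'$ of $J\oplus R^t\to L$ is free, of rank $r'$ say. The kernel is then a direct summand, so it is free of rank $t'=r+t-r'$. It is isomorphic to $\psi^{-1}(B_{s-1})$.

Thus $\psi$ restricts to a map $\psi':R^{t'}\to B_{s-1}$ with the same kernel, and
\[
0\to\coker\psi'\to\coker\psi\to L/J'\to0
\]
is exact. Because $r'\geq1$ whenever $r\geq1$, we have $(r'-1)_++t'\leq(r-1)_++t$. The inductive hypothesis for $\psi'$ now gives the assertion for $\psi$.

Taking $t=1$, we see that killing a torsion element does not raise the excess. Since $B$ is countable, $\overline B$ is the direct limit of a sequence of such quotients. Each has projective dimension at most 1, and Tor commutes with direct limits.
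\end{proof}

\begin{proof}[Proof of Lemma \ref{jsj}]
Alexander modules turn free products into direct sums, so we may assume that $Y$ is prime. Remove from $Y$ the triangulated parts of the hyperbolic pieces given by (JT), leaving collars between adjacent pieces. Then remove at most $\cyc(Y)$ thickened tori. We can do this so that the remainder $Y_0$ is a union of Seifert manifolds glued along tori in the pattern of a forest. Since $Y$ is obtained from $Y_0$ by attaching at most $C(\|Y\|+\cyc(Y))$ cells, it suffices to show that $Y_0$ has excess 0.

Call a loop or a connected subspace \emph{dead} if its image in $\Gamma$ is trivial, and \emph{alive} otherwise. We use two observations.
\begin{enumerate}
\item Adding new generators and one relation, in which some new generator has a nonzero coefficient, does not raise the excess. Indeed, the old module embeds in the new one with a one-relator quotient.
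\item A loop $g$ gives an element $dg$ of the Alexander module, and $d(gh)=dg+g\,dh$. If $h$ is dead, $g$ is alive, and $ghg^{-1}=h^{\pm1}$, then $(g\mp1)\,dh=0$. So $dh$ is torsion.
\end{enumerate}

The group of a live torus $T$ has a basis $g,h$ with $g$ alive and $h$ dead. Gluing in $T\times I$ adds one edge and two 2-cells. The cell $g\times I$ is covered by (1). By (2), the cell $h\times I$ does not change the torsion-free quotient. So we may cut along the live tori and assume that all gluing tori are dead.

A Seifert piece with live fiber now forms a component by itself, and its image in $\Gamma$ is infinite cyclic. Its module is induced from a finitely generated module over the principal ideal domain $\Q[x^{\pm1}]$. It is therefore a sum of modules with at most one relation each, and has excess 0.

Next let $S$ be a live piece with dead fiber, and let $\Sigma$ be the surface underlying its base orbifold. The kernel of $\pi_1(S)\to\pi_1(\Sigma)$ is normally generated by the regular and singular fibers. They are all dead, since $\Gamma$ is torsion free. The regular fiber gives a torsion element by (2), and the singular fibers give rational multiples of it. So we may collapse each such $S$ to $\Sigma$ without changing the torsion-free quotient.

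After this collapse, let $Y_1$ be the image of the union of the dead pieces and the thickened gluing tori. Its components are dead, because the pattern is a forest. So $A(Y_1)$ is induced from a $\Q$-vector space, and is free. Each $\Sigma$ is attached to $Y_1$ along some of its boundary circles, using vertices, edges and a single 2-cell. Some new edge has a nonzero coefficient in the boundary of this 2-cell. Otherwise a lift of the cell would be a nonzero finite 2-cycle of $(\tld\Sigma,\de\tld\Sigma)$, which is impossible because the components of $\tld\Sigma$ are noncompact. By (1), the excess remains 0.
\end{proof}

The same scheme, one degree lower, recovers divergence for $d-k=2$ (compare \cite{gromov09,ad2}). If the regular fibers are surfaces of bounded volume, then by Lemma \ref{local} the group of each component of each fiber has a bounded number of generators. Its image in $\Gamma$ is therefore free \cite{kw}. So $H_0(\tld M_\sigma;\Q)$ has projective dimension at most 1, and using it for $\mathcal D_\sigma$ in Lemma \ref{nerve} gives the contradiction $d\leq k+1$.

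The forest was used only in the last paragraph of the proof of Lemma \ref{jsj}. Dead Seifert pieces arranged around live cycles contribute a module presented by a twisted plumbing matrix, and we have no control over its flat dimension. For $k=1$, Theorem \ref{four} shows that the term $\cyc(Y)$ is not needed. Whether it can be dropped for $k\geq2$ is the one case of Freedman's suggestion which we leave open.

\end{document}
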